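# Casorati Determinant Solutions for the Discrete Painlevé-II Hierarchy and Their Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract**

For the member of order $2m$ of the discrete Painlevé-II hierarchy with half-integer parameter, we construct a $(2m-1)$-parameter family of solutions expressed by Casorati determinants. The case $m=1$ is the discrete Airy formula of Kajiwara, Ohta, Satsuma, Grammaticos and Ramani. We then prove the converse for every $m$ and all values of the coefficients. An invariant hypersurface exists only when the parameter is a half-integer, it is unique, and the solutions lying on it are exactly the determinant solutions.

## 1. Introduction

The Painlevé equations define new transcendental functions, but for particular values of the parameters their order can be lowered. For P$_{\rm II}$ this is understood in both directions. At half-integer parameter there is a family of solutions written as Wronskians of the Airy function [1]. Conversely, every transcendental solution satisfying a first-order algebraic differential equation belongs to such a family [2].

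For the discrete equation dP$_{\rm II}$,
$$t\,(1-w_n^2)(w_{n+1}+w_{n-1})=2(n+\nu)w_n-2\gamma ,\tag{1}$$
the simplest Airy-type solution and a Bäcklund transformation were found in [3]. Kajiwara, Ohta, Satsuma, Grammaticos and Ramani [4] then obtained the whole family. If $A_{n+2}=2A_{n+1}-(pn+q)A_n$ and
$$\tau_N^n=\det\,(A_{n+i+2j})_{0\le i,j<N},\qquad w_n=\frac{\tau_{N+1}^{n+1}\tau_N^n}{\tau_{N+1}^n\tau_N^{n+1}}-1,\tag{2}$$
then $w_n$ solves eq. (1) with $t=1/p$, $\gamma=N+\frac12$ and $\nu=q/p+N-\frac12$.

The second-order case has since been placed in a geometric setting. Riccati solutions correspond to nodal curves on the space of initial conditions [5,6], and the unequal shifts in eq. (2) come from a projective reduction [7,8]. Irreducibility was studied in [9].

Equation (1) is also the first member of a hierarchy [10,11], for which Toeplitz determinant solutions with $\gamma=0$ are known [12]. For the continuous P$_{\rm II}$ hierarchy, Clarkson, Joshi and Pickering [13] constructed special integrals at half-integer parameters and asked whether their list is complete. We know of neither an analogue of eq. (2) nor a completeness theorem for the higher discrete equations.

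In this paper we give both, for all members of the discrete hierarchy. The determinant formula is obtained by Darboux–Crum transformations [14]. The completeness proof shares with [2] the use of leading terms and Bäcklund transformations. Its main step is a descent on the degree, and the case that the descent cannot reach is excluded by the adiabatic invariance of action variables.

## 2. Special Solutions of the dP$_{\rm II}$ Hierarchy

Fix $m\ge1$ and complex numbers $t_1,\dots,t_m$ with $t_m\neq0$. Let $S$ be the shift in $n$, and put
$$L=S+u_nS^{-1},\qquad v(x)=\sum_{j=1}^m t_jx^{2j-1}.$$
We denote by $R_n=R_n[u]$ the coefficient of $S^{-1}$ in $v(L)$, and by $M$ the part of $v(L)$ containing the positive powers of $S$. The dP$_{\rm I}$ hierarchy [11,15] is
$$R_n[u]=n+\mu .\tag{3}$$
We take the dP$_{\rm II}$ hierarchy in the form given by the Miura map,
$$(1+w_n)R_n-(1-w_n)R_{n+1}=2(n+\nu)w_n-2\gamma,\qquad u_n=(1+w_{n-1})(1-w_n).\tag{4}$$
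This is the only definition used below. For $m=1$ it is eq. (1). For $m=2$ its left-hand side has the familiar form [10,12]
$$(1-w_n^2)\Big[(t_1+2t_2)(w_{n+1}+w_{n-1})+t_2\big\{w_{n+2}(1-w_{n+1}^2)+w_{n-2}(1-w_{n-1}^2)-w_n(w_{n+1}+w_{n-1})^2\big\}\Big].$$

In general, $R_n$ is a sum over walks from $n$ to $n-1$ in which a step from $i$ to $i-1$ has weight $u_i$. It involves $u_{n-m+1},\dots,u_{n+m-1}$, and the two extreme variables occur only in $t_mu_n\cdots u_{n+m-1}$ and $t_mu_n\cdots u_{n-m+1}$. Hence the left-hand side of eq. (4) is
$$t_mw_{n+m}\prod_{j=0}^{m-1}(1-w_{n+j}^2)+t_mw_{n-m}\prod_{j=0}^{m-1}(1-w_{n-j}^2)+(\text{a polynomial in }w_{n-m+1},\dots,w_{n+m-1}),\tag{5}$$
and the equation has order $2m$.

Solutions are taken in any field containing $\mathbb C(n)$ with a $\mathbb C$-linear automorphism $\sigma$ such that $\sigma n=n+1$, and $w_{n+j}$ means $\sigma^jw_n$. The meromorphic functions of $n$ are an example. In such a field eq. (4) forces $w_n\ne\pm1$. Our formulas are rational identities, so they also hold for numerical sequences wherever no denominator vanishes.

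We begin with the simplest solutions. Put
$$\theta=\gamma-\tfrac12,\qquad \rho_n=R_n-(n+\nu-\gamma),\qquad \lambda_n=\frac{1+w_n}{1-w_n}.$$
Then eq. (4) reads
$$\rho_{n+1}-2\theta=\lambda_n\rho_n .\tag{6}$$
For $\gamma=\frac12$ it is satisfied by $\rho_n=0$, which is eq. (3). The substitution $1+w_n=A_{n+1}/A_n$ turns the Miura map into the linear equation
$$A_{n+1}+u_nA_{n-1}=2A_n .\tag{7}$$

We now state the general results; their derivation occupies Section 3. Define $\tau_0^n=1$ and
$$\tau_N^n=\begin{vmatrix}A_n&A_{n+2}&\cdots&A_{n+2N-2}\\ (MA)_n&(MA)_{n+2}&\cdots&(MA)_{n+2N-2}\\ \vdots&\vdots&&\vdots\\ (M^{N-1}A)_n&(M^{N-1}A)_{n+2}&\cdots&(M^{N-1}A)_{n+2N-2}\end{vmatrix}.\tag{8}$$

**Theorem 1.** *Let $u$ solve eq. (3) and let $A\ne0$ solve eq. (7). Then for every $N\geq 0$ we have $\tau_N^n\neq0$, and*
$$w_n=\frac{\tau_{N+1}^{n+1}\tau_N^n}{\tau_{N+1}^n\tau_N^{n+1}}-1\tag{9}$$
*solves eq. (4) with $\gamma=N+\frac12$ and $\nu=\mu+\gamma$.*

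The family has $2m-1$ parameters, of which $2m-2$ come from $u$ and one from $A$. For $m=1$, $u_n$ is linear in $n$ and $M=t_1S$, so we recover eq. (2). For $m=2$,
$$M=t_2S^3+\{t_1+t_2(u_n+u_{n+1}+u_{n+2})\}S .$$

To state the converse, regard $n,w_{n-m},\dots,w_{n+m-1}$ as independent variables. Let $\mathcal P$ be their polynomial ring over $\mathbb C$, let $\mathcal F$ be its field of fractions, and put
$$\mathcal B=\mathcal P\big[(1-w_{n+j}^2)^{-1}:-m\le j<m\big].$$
Equation (4) defines an automorphism $\sigma$ of $\mathcal F$ with $\sigma\mathcal P\subset\mathcal B$. A *special integral* is a non-constant $P\in\mathcal P$, with no factor $1\pm w_{n+j}$, which divides $\sigma P$ in $\mathcal B$. Thus the relation $P=0$ is preserved by the evolution. We do not assume $P$ irreducible, so hypersurfaces that are permuted cyclically are included.

**Theorem 2.** *Let $m\geq1$, and let $t_1,\dots,t_m,\nu,\gamma$ be arbitrary with $t_m\ne0$.*

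*(i) Equation (4) has a special integral if and only if $\gamma\in\mathbb Z+\frac12$.*

*(ii) In that case every special integral is a constant times a power of one irreducible polynomial $Q_\gamma$, which has degree $2|\gamma|$ in $n$.*

*(iii) For $\gamma>0$, the solutions with $Q_\gamma=0$ are exactly those of Theorem 1, with $A$ in an extension field if necessary. For $\gamma<0$ they are the negatives of these.*

*In particular, every solution which generates a field of transcendence degree $2m-1$ over $\mathbb C(n)$ is given, up to sign, by eq. (9). Equation (4) never has a non-constant first integral in $\mathcal F$.*

## 3. Derivation of the Results

### 3.1 Symmetries

Let $V$ be the primitive of $v$ with $V(0)=0$, and let $H=\operatorname{tr}V(L)$, understood as a formal sum over closed walks. Each monomial of $H$ involves $w$ at no more than $m+1$ consecutive sites. The derivative $\partial H/\partial u_n$ is a sum over walks from $n-1$ to $n$, and reversing these walks gives $u_n\,\partial H/\partial u_n=R_n$. Therefore eq. (4) is equivalent to
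$$\frac{\partial H}{\partial w_n}=\frac{2\gamma-2(n+\nu)w_n}{1-w_n^2}.\tag{10}$$
Direct multiplication gives the Darboux relation
$$DL=\bar LD,\qquad D=S^2-(1+w_n)(1+w_{n+1}),\qquad \bar L=S+(1-w_n)(1+w_{n+1})S^{-1}.\tag{11}$$

**Lemma 1.** *Let $w$ solve eq. (4).*

*(a) $-w$ solves eq. (4) with $-\gamma$ in place of $\gamma$.*

*(b) If $\theta\ne0$, then $\Phi_n=\rho_n(\rho_n-2\theta)\neq0$, and*
$$\tilde w_n=w_n+\frac{2\theta(1-w_n)}{\rho_n}\tag{12}$$
*solves eq. (4) with $1-\gamma$ in place of $\gamma$. This transformation is an involution, and*
$$\tilde\rho_n=\rho_n-2\theta,\qquad \tilde\Phi_n=\Phi_n,\qquad \lambda_n\tilde\lambda_n=\Phi_{n+1}/\Phi_n .\tag{13}$$

*Proof.* (a) For a generic periodic $w$ of period greater than $2m$, the operators in eq. (11) are finite matrices and $D$ is invertible. Since $\bar L$ is a shift of the operator $L$ belonging to $-w$, we get $H(-w)=H(w)$. So the left-hand side of eq. (10) is an odd polynomial.

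(b) By eq. (6), either of the identities $\rho=0$ and $\rho=2\theta$ would imply $\theta=0$. Equations (6) and (12) give
$$1-\tilde w_n=(1-w_n)\frac{\rho_n-2\theta}{\rho_n},\qquad 1+\tilde w_n=(1+w_n)\frac{\rho_{n+1}}{\rho_{n+1}-2\theta}.$$
Hence $\tilde u=u$. With $\tilde\theta=-\theta$, we obtain eq. (13), eq. (6) for $\tilde w$, and the involution property. ∎

For $m=1$ this is the transformation of [3], and the relation between $w$ and $\rho$ underlies the discrete P$_{34}$ hierarchy of [11]. We write $B$ for (a) followed by (b). For $\gamma\ne-\frac12$, it is an invertible transformation from $\gamma$ to $\gamma+1$.

### 3.2 Proof of Theorem 1

Write $v(L)=M+M_-$. In the identity $[M,L]=[L,M_-]$, the left side has no negative powers of $S$ and the right side has no positive powers. Both sides therefore equal $R_{n+1}-R_n=1$. Since $LA=2A$, the functions $f^i=M^iA$ satisfy
$$(L-2)f^i=-if^{i-1}.\tag{14}$$

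Start from $D_0=1$ and $L_0=L$. Suppose that $D_N$ is a monic operator of degree $N$ in $S^2$ such that
$$D_NL=L_ND_N,\quad L_N=S+u^{(N)}_nS^{-1},\quad D_Nf^i=0\ \ (i<N),\quad \psi^{(N)}:=D_Nf^N\ne0 .$$
By eq. (14), $L_N\psi^{(N)}=2\psi^{(N)}$. Hence $w^{(N)}_n=\psi^{(N)}_{n+1}/\psi^{(N)}_n-1$ has Miura image $u^{(N)}$. Apply eq. (11) to $w^{(N)}$ and put $D_{N+1}=DD_N$, $L_{N+1}=\bar L$. Then $D_{N+1}$ annihilates $f^0,\dots,f^N$, and we show below that $\psi^{(N+1)}\neq0$, so the construction continues.

Column operations replace the last column of $\tau_{N+1}^n$ by $((D_Nf^i)_n)_{i\le N}$. Thus $\tau^n_{N+1}=\tau_N^n\psi^{(N)}_n$, and $w^{(N)}$ is the function (9).

The theorem holds for $N=0$. Let $N\ge1$, denote the quantities of level $N-1$ by a prime, and omit the superscript $(N)$ on $w$ and $\psi$. Put
$$\varphi=D_{N-1}f^N,\qquad h_n=\frac{\varphi_{n+1}}{\psi'_{n+1}}-\frac{\varphi_n}{\psi'_n},\qquad g_n=h_{n-1}+h_n .$$
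The equation $(L_{N-1}-2)\varphi=-N\psi'$ becomes $(1+w'_n)h_n-(1-w'_n)h_{n-1}=-N$, and so
$$(1+w_n')g_n=2h_{n-1}-N,\qquad (1-w'_n)g_n=2h_n+N .\tag{15}$$
If $g=0$, then $h$ equals both $N/2$ and $-N/2$, which is impossible. Therefore
$$\psi_n=\varphi_{n+2}-\frac{\psi'_{n+2}}{\psi'_n}\varphi_n=\psi'_{n+2}\,g_{n+1}\neq0 .$$
By eq. (15), $1+w_n=(2h_{n+1}-N)/g_{n+1}=1-w'_{n+1}-2N/g_{n+1}$. In terms of $e_n=\psi_n/\psi'_{n+1}=(1+w'_{n+1})g_{n+1}$, this is
$$w_n=-w'_{n+1}-\frac{2N(1+w'_{n+1})}{e_n}.\tag{16}$$

It remains to identify $e_n$. Right division gives $D_NM=KD_N+E$, where $K$ contains only positive powers of $S$ and $E$ contains only $S,S^3,\dots,S^{2N-1}$. For $i<N$ we have $Ef^i=D_Nf^{i+1}$.

Let $a_n$ be the coefficient of $S^{2N-1}$ in $E$. The operator $E-a_nSD_{N-1}$ has at most $N-1$ terms and annihilates $f^0,\dots,f^{N-2}$. It vanishes because $\tau_{N-1}^{n+1}\ne0$. Applying it to $f^{N-1}$ gives $a_n=e_n$.

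In the ring of formal Laurent series in $S^{-1}$ we have
$$K+ED_N^{-1}=v(L_N)-D_NM_-D_N^{-1}.$$
Comparing the coefficients of $S^{-1}$, we find
$$e_n=R_n[u^{(N)}]-(n+\mu+2N).\tag{17}$$

By the induction hypothesis and Lemma 1(a), $\bar w_n=-w'_{n+1}$ solves eq. (4) with $\bar\gamma=\frac12-N$ and $\nu=\mu+N+\frac12$. Its Miura image is $u^{(N)}$. Hence $\bar\theta=-N$, and eq. (17) says that $\bar\rho_n=e_n$. Equation (16) is then exactly the transformation (12) applied to $\bar w$. This proves Theorem 1, and also shows that
$$w^{(N)}=B^N(\sigma^Nw^{(0)}).\tag{18}$$

### 3.3 Normalization of special integrals

From now on we work in $\mathcal F$ and abbreviate $w_{n+j},\rho_{n+j},\dots$ to $w_j,\rho_j,\dots$.

Give each of $w_{-m},\dots,w_{m-1}$ the weight $1$ and give $n$ the weight $2m$. Let $\deg$ be the resulting degree on $\mathcal F$. By eq. (5), $w_m$ has degree one and its leading form depends on $w_{-m}$. So the leading forms of $n+1,w_{-m+1},\dots,w_m$ are algebraically independent, and $\sigma$ preserves $\deg$. In particular $\deg\rho_j=2m$. It follows that $\tilde w_j$ and $w_j$ have the same leading form, so $\deg$ is the same in the variables $w$ and $\tilde w$.

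**Lemma 2.** *Consider a hyperplane $w_j=\pm1$. If $-m\le j<0$, then $w_i$ and $(1-w_i^2)^{-1}$ are regular at its generic point for all $i>j$. If $0\le j<m$, the same holds for all $i<j$.*

*Proof.* Let $j<0$ and fix $J\ge m$. Prescribe $w_j=\pm1$, and set the other $w_i$ with $-m\le i<0$, as well as $w_{J+1},\dots,w_{J+m}$, equal to zero. Eq. (4) at the sites $i=0,\dots,J$ expresses $w_i$ as a polynomial divided by $n+i+\nu$. For large $n$, the implicit function theorem gives a solution with $w_0,\dots,w_J$ small.

We obtain a point of the hyperplane at which the forward recursion (5) meets no vanishing denominator, and at which $w_i\neq\pm1$ for $j<i\le J$. The case $j\ge0$ is treated in the same way with the backward recursion. ∎

By a *divisor* we mean a prime element of $\mathcal B$, identified with its valuation. The shift acts on valuations by $\operatorname{ord}_{\sigma\mathfrak p}\sigma f=\operatorname{ord}_{\mathfrak p}f$. By eq. (5), $\mathcal B$ is a localization of both $\sigma\mathcal P$ and $\sigma^{-1}\mathcal P$. This has two consequences:

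- $\sigma^{-1}\mathfrak p$ is a divisor unless $w_m=\pm1$ on $\mathfrak p$.
- $\sigma\mathfrak p$ is a divisor unless $w_{-m-1}=\pm1$ on $\mathfrak p$, in which case it is a hyperplane $w_{-m}=\pm1$.

We call $\mathfrak p$ *periodic* if its orbit is a finite set of divisors. Along a periodic divisor all $w_j$ and $(1-w_j^2)^{-1}$, $j\in\mathbb Z$, are regular.

**Lemma 3.** *Let $0\neq Q\in\mathcal F$ and $\sigma Q=c\lambda_0^kQ$, with $c\in\mathbb C^*$ and $k\in\mathbb Z$. Every divisor at which $Q$ has a zero or a pole is periodic. If $Q\in\mathcal B$, then $Q\in\mathcal P$.*

*Proof.* The order of $Q$ is the same at $\mathfrak p$ and $\sigma\mathfrak p$ when both are divisors. As $Q$ has finitely many zeros and poles, a non-periodic one lies in a maximal finite chain of divisors $\mathfrak p,\dots,\sigma^r\mathfrak p$. Then $w_m=\pm1$ on $\mathfrak p$, and $\sigma^{r+1}\mathfrak p$ is a hyperplane $w_{-m}=\pm1$. On this hyperplane $w_{m+r+1}=\pm1$, contrary to Lemma 2.

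Now let $Q\in\mathcal B$. We have
$$Q=c^{-m}(\lambda_0\cdots\lambda_{m-1})^{-k}\sigma^mQ=c^m(\lambda_{-m}\cdots\lambda_{-1})^k\sigma^{-m}Q .$$
By Lemma 2, the first expression is regular along $w_j=\pm1$ for $j<0$, and the second for $j\ge0$. So $Q$ is a polynomial. ∎

Let $\mathcal S(\gamma,k)$ be the set of non-zero $Q\in\mathcal P$ satisfying $\sigma Q=c\lambda_0^kQ$ for some $c\in\mathbb C^*$.

*Every special integral $P$, multiplied by a suitable unit of $\mathcal B$, belongs to some $\mathcal S(\gamma,k)$.* Indeed, $\sigma P$ has at most as many prime factors in $\mathcal B$ as $P$ has. Hence $\sigma P/P$ is a unit,
$$\sigma P/P=c\prod_{-m\le j<m}(1+w_j)^{a_j}(1-w_j)^{b_j}.$$
Since $\sigma$ preserves the degree, $\sum b_j=-\sum a_j$. Each ratio $(1\pm w_j)/(1\pm w_0)$ equals $\sigma U/U$ for a unit $U$ which is a product of consecutive factors $(1\pm w_i)^{\pm1}$. We can therefore bring the multiplier to the form $c\lambda_0^k$ with $k=\sum a_j$. The result is a polynomial by Lemma 3.

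### 3.4 Action of the Bäcklund transformation

The polynomial $\rho_0$ is irreducible, because it is linear in $n$ with leading coefficient $-1$. Define $s_1=1$ and $s_{r+1}=1+\lambda_rs_r$.

**Lemma 4.** *For every $r\geq1$, $s_r$ is regular and non-zero along $\rho_0=0$. If $\theta\ne0$, neither $\rho_0$ nor $\rho_0-2\theta$ is a periodic divisor.*

*Proof.* Take the point of $\rho_0=0$ over $\mathbb C((\varepsilon))$ with $w_{-m}=\dots=w_{m-1}=1/\varepsilon$. To leading order in $\varepsilon$, eq. (4) says that $R_j+R_{j+1}=2n$ for all $j$, and this is satisfied by a constant sequence. By eq. (5) and induction, $w_j=\varepsilon^{-1}(1+O(\varepsilon))$ for every $j$.

Thus $\lambda_j=-1-2\varepsilon+O(\varepsilon^2)$. A second induction gives
$$s_r=1+(r-1)\varepsilon+O(\varepsilon^2)\quad(r\text{ odd}),\qquad s_r=-r\varepsilon+O(\varepsilon^2)\quad(r\text{ even}).$$
This proves the first claim.

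By eq. (6), $\rho_r=2\theta s_r\ne0$ along $\rho_0=0$, so this divisor is not periodic. The divisor $\rho_0-2\theta$ lies in the same orbit, since $\sigma(\rho_0-2\theta)=\lambda_0\rho_0$. ∎

**Lemma 5.** *For $\gamma\ne-\frac12$, the transformation $B$ induces bijections $\mathcal S(\gamma,k)\to\mathcal S(\gamma+1,k)$. They respect products, preserve $c$, and add $4mk$ to the degree.*

*Proof.* The change of sign maps $\mathcal S(\gamma,k)$ onto $\mathcal S(-\gamma,-k)$ and preserves the degree. It suffices to show, for $\theta\neq0$, that
$$Q\mapsto\tilde Q=Q/\Phi_0^k$$
maps $\mathcal S(\gamma,k)$ into $\mathcal S(1-\gamma,-k)$, where $\tilde Q$ is written in the variables $\tilde w$. This map is an involution and subtracts $4mk$ from the degree.

By eq. (13), $\sigma\tilde Q=c\tilde\lambda_0^{-k}\tilde Q$. A polar divisor of $\tilde Q$ in the variables $\tilde w$ is periodic by Lemma 3. By Lemma 4, all $\tilde\rho_j$ and $\tilde\rho_j-2\tilde\theta$ are units along it. Then all $w_j$ are regular there and $\Phi_0$ is a unit, so $\tilde Q$ has no pole there. Thus $\tilde Q$ has no polar divisor, and it is a polynomial by Lemma 3. ∎

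The descent in $\gamma$ stops at $\gamma=\frac12$, where we use the following lemma instead.

**Lemma 6.** *If $k>0$, every $Q\in\mathcal S(\frac12,k)$ is divisible by $\rho_0$.*

*Proof.* Here $\sigma\rho_0=\lambda_0\rho_0$, so $\sigma$ acts on the function field $\mathbb C(w_{-m},\dots,w_{m-1})$ of the hypersurface $\rho_0=0$. By eq. (3), the subfield $\mathbb L=\mathbb C(u_{-m+1},\dots,u_{m-1})$ contains $n$ and all the $u_j$, and $\sigma\mathbb L=\mathbb L$. The whole field is $\mathbb L(w_0)$, with $w_0$ transcendental over $\mathbb L$, and each $w_j$ is a Möbius transform of $w_0$.

Let $\pi_j$ be the pole of $w_j$ on the projective line over $\mathbb L$. Then $\sigma\pi_j=\pi_{j+1}$, and the Miura map gives
$$\operatorname{div}(1\pm w_j)=\pi_{j\pm1}-\pi_j .$$

We claim that the points $\pi_j$ are distinct. Put $\eta_j=\partial\log(1+w_j)/\partial w_0\neq0$, the derivative being taken over $\mathbb L$. The Miura map gives $\eta_{j-1}=\lambda_j\eta_j$. By Lemma 4,
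$$\eta_0+\dots+\eta_{r-1}=\eta_{r-1}s_r\ne0 .$$
So $\prod_{j=0}^{r-1}(1+w_j)$ is not in $\mathbb L$. Its divisor is $\pi_r-\pi_0$, which proves the claim.

Suppose that the restriction $\bar Q$ of $Q$ is non-zero. Since $\operatorname{div}\lambda_0=\pi_1-\pi_{-1}$, the divisor
$$\Delta=\operatorname{div}\bar Q-k(\pi_0+\pi_{-1})$$
is $\sigma$-invariant. Its support is finite, so it contains no $\pi_j$. But $\bar Q$ has poles only among the $\pi_j$, so $\Delta$ is effective. This contradicts the fact that $\Delta$ has degree $-2k$. ∎

### 3.5 The case $k=0$

For $k=0$ the Bäcklund transformation does not change the degree, and a different argument is needed.

**Lemma 7.** *For every $\gamma$, the set $\mathcal S(\gamma,0)$ consists of constants.*

*Proof.* Suppose that it contains a non-constant element. We derive a contradiction in five steps.

**Step 1: passage to large $\gamma$.** One of $B$ and $B^{-1}$ can be iterated indefinitely. By Lemma 5, the equation $\sigma Q=cQ$ then has a non-constant solution of a fixed degree, with a fixed $c$, for infinitely many $\gamma$.

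Write $z=n+\nu$. If $c=1$, we require in addition that $Q$ vanish at $z=0$, $w=0$. These conditions form a homogeneous linear system whose coefficients are polynomials in $\gamma$. It has a non-zero solution for infinitely many $\gamma$, and hence a non-zero solution $Q\in\mathbb C[\gamma,z,w]$.

Give $\gamma$ the weight $2m+1$, let $d$ be the weighted degree of $Q$, and substitute
$$w_j=W_j/\varepsilon,\qquad z=\zeta/\varepsilon^{2m},\qquad \gamma=1/\varepsilon^{2m+1}.$$
Then $Q^\varepsilon=\varepsilon^dQ$ is a polynomial in $\varepsilon,\zeta,W$ with $Q^0\ne0$. If $c=1$, then $Q^0$ is not a constant, because $Q$ contains no pure power of $\gamma$.

With $H^\varepsilon=\varepsilon^{2m}H$, eq. (10) becomes
$$\frac{\partial H^\varepsilon}{\partial W_0}=\frac{2(\zeta W_0-1)}{W_0^2-\varepsilon^2},\qquad \sigma\zeta=\zeta+\varepsilon^{2m}.\tag{19}$$
Let $T$ be the map $(W_{-m},\dots,W_{m-1})\mapsto(W_{-m+1},\dots,W_m)$ defined by the first equation with $\zeta$ held fixed. The relation $\sigma Q=cQ$ gives
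$$T^*Q^\varepsilon+\varepsilon^{2m}\,T^*\partial_\zeta Q^\varepsilon\equiv cQ^\varepsilon \pmod{\varepsilon^{2m+1}}.\tag{20}$$

Put $H_{ij}=\partial^2H^\varepsilon/\partial W_i\partial W_j$ and
$$\Omega=\sum_{i<0\le j}H_{ij}\,dW_i\wedge dW_j .$$
This form involves only $W_{-m},\dots,W_{m-1}$ and is independent of $\zeta$. It equals $d\sum_{j\ge0}(\partial H^\times/\partial W_j)\,dW_j$, where $H^\times$ collects the monomials of $H^\varepsilon$ containing both a negative and a non-negative index. So $\Omega$ is closed. It is non-degenerate by eq. (5). It is invariant because
$$T^*\Omega-\Omega=dW_0\wedge d(\partial H^\varepsilon/\partial W_0)=0 .$$

**Step 2: a fixed point and its multipliers.** At $\varepsilon=0$, eq. (19) is
$$R_0+R_1+2/W_0=2\zeta,$$
where now $v=t_mx^{2m-1}$ and $u_j=-W_{j-1}W_j$. It has the fixed point $W_j=\omega$, with
$$\zeta=t_m\tbinom{2m-1}{m}(-\omega^2)^m+1/\omega .$$

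To linearize, first perturb $u\equiv1$ by $\delta u_j=Z^j$, and put $Y=Z+2+Z^{-1}$. The variation of the coefficient of $S^{-1}$ in $L^{2m-1}$ at site $0$ is the coefficient of $x^{-2m}$ in the constant term, with respect to $S$, of
$$\frac1{(x-S-S^{-1})(x-ZS-Z^{-1}S^{-1})}.$$
With $x=\ell+\ell^{-1}$ and $\ell$ small, this constant term equals
$$\frac1{x^2-4}\sum_{j\in\mathbb Z}\ell^{2|j|}Z^j=\frac{x}{\sqrt{x^2-4}\,(x^2-Y)} .$$
The variation is therefore $F(Y)/Y$, where
$$F(Y)=\sum_{i=0}^{m-1}\binom{2i}{i}Y^{m-i}.$$

Now let $\delta W_j=Z^j$, so that $\delta u_j=-\omega(1+Z^{-1})Z^j$. With $\kappa=t_m(-\omega^2)^{m-1}$, we obtain $\delta(R_0+R_1)=-\omega\kappa F(Y)$. The multipliers of $T$ are thus $Z_1^{\pm1},\dots,Z_m^{\pm1}$, where $Y_1,\dots,Y_m$ are the roots of
$$F(Y)=\beta,\qquad \beta=\frac{2(-1)^m}{t_m\omega^{2m+1}} .$$
The eigenvectors are $\xi(Z)=(Z^j)_{-m\le j<m}$.

The same computation shows that $\sum_lH_{0l}Z^l$ equals $-\kappa F(Y)$ up to a term independent of $Z$. There are $l$ pairs $i<0\le j$ with $j-i=l$, and so
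$$\Omega\big(\xi(Z),\xi(Z^{-1})\big)=-\sum_{l\ge1}lH_{0l}(Z^l-Z^{-l})=\kappa F'(Y)(Z-Z^{-1}).\tag{21}$$

**Step 3: turning points.** Termwise differentiation gives
$$Y(Y-4)F'=(mY-4m-2)F+\tfrac12F(4)\,Y .$$
At a root $Y\ne4$ of $F(Y)=F(4)$, this reads $YF'(Y)=(m+\frac12)F(4)\ne0$. Also $F'(4)>0$. Hence all roots of $F(Y)=F(4)$ are simple and non-zero.

Let $\mathbb E=\mathbb C(\omega,Z_1,\dots,Z_m)$. Since $Z_j$ is non-constant, there is a place $\mathfrak q_j$ of $\mathbb E$ at which $Z_j=1$. At this place $\beta=F(4)$, so $\omega$ is finite and non-zero. For $i\ne j$, the multiplier $Z_i$ takes a value different from $0,\pm1,\infty$ and is a power series in $\beta-F(4)$. On the other hand,
$$Z_j=1+a\sqrt{\beta-F(4)}+\cdots,\qquad a\neq0 .$$
It follows that $\prod_i Z_i^{a_i}\in\mathbb C$ only if all the integers $a_i$ vanish.

**Step 4: adiabatic invariance.** The multipliers are distinct and different from $1$. By Hensel's lemma, the fixed point and its eigenvectors extend over $\mathbb E[[\varepsilon]]$.

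We now use Birkhoff's normal form [16]. At a non-resonant fixed point of a symplectic map there are formal coordinates $x_j,y_j$ such that
$$\Omega=\sum_j dx_j\wedge dy_j,\qquad T^*x_j=x_j\Lambda_j(I),\qquad T^*y_j=y_j/\Lambda_j(I),\qquad I_j=x_jy_j .$$
The usual proof removes terms degree by degree, dividing only by integers and by the quantities $\prod Z_i^{a_i}-1$. These are units by Step 3, so the normal form exists over $\mathbb E[[\varepsilon]]$.

Let $\Pi$ be the projection which retains only the monomials in $I_1,\dots,I_m$. Then $\Pi T^*=\Pi$.

At $\varepsilon=0$, eq. (20) gives $T^*Q^0=cQ^0$. By Step 3, the terms of lowest order in $Q^0$ are monomials in $I$, and $c=1$. The same argument applied to $Q^0-\Pi Q^0$ shows that $Q^0=G(I)$ for some $G\in\mathbb E[[I]]$. Applying $\Pi$ to eq. (20), we obtain
$$\Pi\,\partial_\zeta Q^0=0 .\tag{22}$$

Extend $\partial_\zeta$ to $\mathbb E$, and let it act on power series with $W$ held fixed. Since $\partial_\zeta\Omega=0$, the form $\sum(\partial_\zeta x_j\,dy_j-\partial_\zeta y_j\,dx_j)$ is closed, and so equals $d\chi$ for some series $\chi$. Then
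$$\partial_\zeta Q^0=\dot G(I)+\sum_j\frac{\partial G}{\partial I_j}\Big(y_j\frac{\partial\chi}{\partial y_j}-x_j\frac{\partial\chi}{\partial x_j}\Big),$$
where the dot denotes differentiation of the coefficients of $G$. The sum is annihilated by $\Pi$. Hence eq. (22) says that the coefficients of $G$ lie in $\mathbb C$.

**Step 5: the contradiction.** As $c=1$, $Q^0$ is not a constant. Let $G_*(I)$ be the homogeneous part of $G$ of lowest positive degree, and suppose that it involves $I_1$.

With each $I_j$ replaced by its quadratic part, $G_*$ is a homogeneous Taylor component of the polynomial $Q^0$ at $W=\omega$. Its coefficients are therefore Laurent polynomials in $\omega$, and they are regular at $\mathfrak q_1$. Evaluate this component on the vector
$$\frac{\xi(Z_1)-\xi(Z_1^{-1})}{Z_1-Z_1^{-1}}+\sum_{j\ge2}\big(\alpha_j\,\xi(Z_j)+\xi(Z_j^{-1})\big),\qquad \alpha_j\in\mathbb C .$$
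The entries of this vector are also regular at $\mathfrak q_1$, so the value is regular.

However, eq. (21) gives on this vector
$$I_1=-\frac{\kappa F'(Y_1)}{Z_1-Z_1^{-1}},\qquad I_j=\alpha_j\kappa F'(Y_j)(Z_j-Z_j^{-1})\quad(j\ge2).$$
By Step 3, $I_1$ has a pole at $\mathfrak q_1$, while $I_2,\dots,I_m$ take arbitrary finite values as the $\alpha_j$ vary. Since $G_*$ has constant coefficients and involves $I_1$, it has a pole for generic $\alpha_j$. This is a contradiction. ∎

### 3.6 Proof of Theorem 2

Let $\gamma\notin\mathbb Z+\frac12$. Both $B$ and $B^{-1}$ can be iterated indefinitely. If $k\ne0$, Lemma 5 would turn an element of $\mathcal S(\gamma,k)$ into a polynomial of negative degree. If $k=0$, Lemma 7 applies. So there is no special integral.

Next let $\gamma=\frac12$. For $k<0$, iteration of $B$ again leads to a negative degree, so $\mathcal S(\frac12,k)$ is empty. For $k\ge0$, Lemmas 6 and 7 show by induction that $\mathcal S(\frac12,k)=\mathbb C^*\rho_0^k$.

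For $\gamma=N+\frac12$, define $Q_\gamma$ as the image of $\rho_0$ under $B^N$, and put $Q_{-\gamma}(w)=Q_\gamma(-w)$. By Lemma 5, $\mathcal S(\gamma,k)=\mathbb C^*Q_\gamma^k$ for $k\geq0$, and this set is empty for $k<0$.

Each application of $B$ multiplies by a factor $\Phi_0$. The leading form of $Q_\gamma$ is therefore the $(2N+1)$-th power of that of $\rho_0$. So $Q_\gamma$ has degree $2N+1$ in $n$, with constant leading coefficient, and it has no factor $1\pm w_j$. By Section 3.3, the special integrals are exactly the constant multiples of the positive powers of $Q_\gamma$.

Consider now a solution of transcendence degree $2m-1$ over $\mathbb C(n)$. Its ideal of relations in $\mathcal B$ is a prime of height one, generated by an irreducible polynomial $P$. As $\sigma P$ also vanishes on the solution, $P$ is a special integral.

Such a solution exists for $\gamma=N+\frac12$: we apply the invertible transformation $B^N$ to the generic solution of $\rho_0=0$. Hence $Q_\gamma$ is irreducible. This proves (i) and (ii), and shows that every solution of transcendence degree $2m-1$ satisfies $Q_\gamma=0$.

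For (iii), write a solution with $\gamma=N+\frac12$ as $B^Nw^\circ$. The factors $\Phi_0$ do not vanish, by Lemma 1. So $Q_\gamma=0$ if and only if $w^\circ$ satisfies $\rho=0$. In that case put $w^{(0)}=\sigma^{-N}w^\circ$ and adjoin $A$ with $A_{n+1}=(1+w_n^{(0)})A_n$. Equations (3) and (7) hold with $\mu=\nu-\gamma$, and eq. (18) identifies the solution with eq. (9). The converse also follows from eq. (18), and negative $\gamma$ is covered by Lemma 1(a).

Finally, suppose that $f\in\mathcal F$ is non-constant and $\sigma f=f$. By Lemma 3, the zeros of $f-a$, $a\in\mathbb C$, give infinitely many periodic divisors. The product over each periodic orbit is a special integral, so this contradicts (i) and (ii). ∎

## 4. Concluding Remarks

We have extended the Casorati determinant solutions of dP$_{\rm II}$ to the whole hierarchy, and shown that they account for every algebraic reduction of the order by one. No genericity of the coefficients is assumed. For $m=1$, Theorem 2 agrees with the description by nodal curves [5,6,8]. The new content lies in the cases $m\ge2$.

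The formula (8) shows the different roles of the two shifts in eq. (2). The shift by two along a row comes from the Darboux operator (11) and is the same for all $m$. The shift by one down a column is the operator $M$ with $[M,L]=1$, which is proportional to $S$ only when $m=1$. In terms of $\tau$ functions, eq. (17) reads
$$\tau_{N+1}^n\tau_{N-1}^{n+1}=\big(R_n[u^{(N)}]-n-\mu-2N\big)\,\tau_N^n\tau_N^{n+1},$$
which for $m=1$ is the third bilinear equation of [4].

The polynomials $Q_\gamma$ can be computed recursively from Lemma 5. For example, when $m=1$,
$$Q_{3/2}=\rho_n(\rho_n-1)(\rho_n-2)+2t_1\big[w_n(\rho_n-2)^2-w_{n-1}\rho_n^2-4\big].$$

The results have two limits. For $m\ge2$, the entries of the determinant involve a solution of the dP$_{\rm I}$ hierarchy, and we do not express them by classical functions. Also, Theorem 2 concerns hypersurfaces only, and we have not classified the invariant subvarieties of higher codimension.
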